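\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Grand Schnyder woods with arbitrary faces]{Grand Schnyder woods with arbitrary faces,\\ in the plane and on the torus, in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi, Fusy and Liang proved that a dissection of the $d$-gon into faces of degree at most $d$ has a $d$-grand-Schnyder structure exactly when its non-facial cycles have length at least $d$. Their construction takes linear time for each fixed $d$, but the constant is at least factorial in $d$.

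We strengthen this theorem in three ways. We remove every assumption on the face degrees. We prove the theorem on the torus as well as in the plane. And we give an algorithm which tests the condition on cycles and builds the structure in time $O(n)$, where $n$ is the number of edges and the constant does not depend on $d$. As an application of the first extension, every $k$-edge-connected planar graph has $k$ edge-independent spanning trees with any prescribed root. This is the planar case, for all $k$, of a conjecture of Itai and Rodeh.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In 1989, Schnyder found that the inner edges of a simple plane triangulation split into three trees obeying a local rule at each vertex~\cite{Sch}. Four years later, He introduced regular edge-labelings, also known as transversal structures, for triangulations of the square with no separating triangle~\cite{He,Fu}. In 2012, Bernardi and Fusy extended Schnyder's construction to $d$-angulations of girth $d$~\cite{BFs}.

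In 2023, Bernardi, Fusy and Liang showed that these are all instances of a single notion, the \emph{grand-Schnyder} (GS) \emph{structure}~\cite{BFL}. They work with \emph{$d$-maps}: plane maps bounded by a simple $d$-cycle, with inner faces of degree at most $d$. Their main theorem~\cite[Theorem 4.1]{BFL} says that, for $d\geq 3$, a $d$-map has a $d$-GS structure if and only if it is \emph{$d$-adapted}, meaning that no non-facial simple cycle is shorter than $d$. It also says that the structure has four equivalent incarnations, and that it can be computed in linear time when $d$ is fixed. This article improves that theorem in three respects.

\medskip
\noindent\textbf{Running time.}
The algorithm of~\cite[Section 11]{BFL} descends from $d$ to $3$, and at level $j$ it fills each face of degree $j$ with at least $j$ faces of degree $j-1$. Every face of degree $d$ therefore ends up as at least $d!/6$ triangles. One can avoid this by treating the problem as a planar flow problem, which reduces to shortest paths with negative lengths~\cite{MN}. For a map with $n$ edges this costs $O(n\log^2n/\log\log n)$ by~\cite{MW}, or $O(n\log n)$ by the recent preprint~\cite{TDSP}. We obtain $O(n)$ with an absolute constant, which is optimal. The same algorithm decides whether the map is $d$-adapted. For plane maps with no face of degree less than $d$ this is a girth test, for which linear time is due to Chang and Lu~\cite{CL}.

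\medskip
\noindent\textbf{Face degrees.}
In a $d$-GS corner labeling, the labels around an inner face $f$ are distinct elements of $\ZZ/d\ZZ$. We ask instead that $f$ carry $\min(d,\deg f)$ different labels. The existence theorem then holds for all plane maps, whatever their inner and outer faces. The closest earlier result is the characterization of plane maps of girth $d$ by orientations with possibly negative weights~\cite{BFg}. It allows faces of degree larger than $d$ but none of smaller degree, while the reverse is true in~\cite{BFL}.

\medskip
\noindent\textbf{The torus.}
Toroidal Schnyder woods were introduced by Gon\c{c}alves and L\'ev\^eque~\cite{GL}; see~\cite{CFKP} for linear-time algorithms on triangulations. Bonichon and L\'ev\^eque constructed balanced transversal structures on essentially 4-connected triangulations~\cite{BL}. Fusy and L\'ev\^eque constructed balanced orientations on maps of essential girth $d$~\cite{FL}. We construct balanced GS structures on all $d$-adapted toroidal maps, again in time $O(n)$.

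\medskip
Allowing large faces has a consequence for dual graphs. Spanning trees with a common root $r$ are \emph{edge-independent} if, for each vertex, the paths to $r$ in the different trees are pairwise edge-disjoint. Itai and Rodeh conjectured that a $k$-edge-connected graph has $k$ such trees for every root~\cite{IR}. This is known for $k\leq 5$~\cite{IR,GR,HT,AL}. Huck proved the vertex analogue for planar graphs~\cite{Hu}, but the published reduction of the edge version to the vertex version is flawed~\cite{GR}. We prove the edge version for planar graphs and all $k$.

Our proof is an induction on $d$. The idea of gaining one unit at each step from a spanning tree and its dual tree comes from~\cite[Section 11]{BFL}. The new point is that, once large faces are permitted, the whole induction can take place on one map, starting from $d=0$, with no dissection of faces. We use two other known ideas. One is Temperley's correspondence~\cite{KPW} and its toroidal form~\cite{DG}. The other is that a plane graph of large girth becomes small once its vertices of degree at most 2 are suppressed, a fact exploited in girth algorithms~\cite{WY,CL}.

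The article proceeds as follows. Section~\ref{sec:notation} fixes notation, Section~\ref{sec:incarnations} defines the structures, and Section~\ref{sec:main} states the results. Section~\ref{sec:classical} relates them to~\cite{BFL}, and Section~\ref{sec:dual} treats independent trees. Existence is proved in Section~\ref{sec:existence} and the time bound in Section~\ref{sec:time}. Section~\ref{sec:conclusion} lists some open questions.

\section{Notation and background}\label{sec:notation}

Graphs may have loops and multiple edges, and $\NN=\{0,1,2,\ldots\}$. A \emph{map} is a connected graph cellularly embedded in the oriented sphere or torus. A map on the sphere always has a marked \emph{root corner}, and is called a \emph{plane map}. The vertex and face at this corner are the \emph{root vertex} $v_0$ and the \emph{outer face} $f_0$. The other faces are \emph{inner}. A \emph{toroidal map} has no root, and all its faces are inner. We let $\tG=G$ for a plane map, and we let $\tG$ be the periodic lift of $G$ to the plane for a toroidal map.

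An \emph{arc} $a$ is an edge with a direction. We write $e(a)$ for its edge, $v(a)$ for its terminal vertex, $f(a)$ for the face on its right, and $-a$ for the opposite arc. The arcs before and after $a$ on the contour of $f(a)$ are $a^-$ and $a^+$, and $c(a)$ is the corner between $a$ and $a^+$. Thus $c(a)$ follows $c(a^-)$ clockwise around $f(a)$, and $c((-a)^-)$ follows $c(a)$ clockwise around $v(a)$. Cycles are directed and viewed as sets of arcs. For a simple cycle $C$, let $I(C)$ be the set of arcs that arrive at a vertex of $C$ strictly from the right of $C$.

In the proofs, each edge $e$ has a positive integer \emph{length} $\ell(e)$. We set $\ell(a)=\ell(e(a))$, and the length of a cycle or of a face is the total length of its arcs. In Sections~\ref{sec:main}--\ref{sec:dual} all lengths are $1$, so that $\ell(f)=\deg f$.

\begin{definition}
A map $G$ is \emph{$d$-adapted} if each simple cycle of $\tG$ that is not the contour of an inner face has length at least $d$.
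\end{definition}

The cycles in question are those with an edge strictly inside. For $d$-maps this is the notion of~\cite{BFL}.

\begin{lemma}\label{lem:boundary}
Let $G$ be $d$-adapted, and let $F$ be a finite set of inner faces of $\tG$ containing both sides of some edge $e$. Then the edges with exactly one side in $F$ have total length at least $d$. In particular, for an arc $a$ of $G$ with inner faces on both sides,
\[
\ell(f(a))+\ell(f(-a))-2\ell(a)\geq d,
\]
and moreover $\ell(f(a))-2\ell(a)\geq d$ if $v(a)$ has degree $1$.
\end{lemma}

\begin{proof}
These edges form a finite graph with even degrees, so they split into simple cycles. A generic curve from $e$ to infinity crosses them an odd number of times. Hence one of the cycles has $e$ strictly inside. For the two inequalities, let $F$ consist of the one or two faces incident to a lift of $a$.
\end{proof}

In a \emph{Temperley matching} of a map, each vertex selects an incident half-edge and each face selects one of its sides, so that every edge is selected exactly once. On the sphere, one vertex and one face incident to it are \emph{exempt} and select nothing. For a simple cycle $C$, define
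\begin{align*}
\flux(C)={}&\#\{\text{edges of $C$ selected from their right side}\}\\
&-\#\{\text{vertices of $C$ selecting a half-edge strictly to the right of $C$}\}.
\end{align*}

\begin{lemma}\label{lem:flux}
Let $C$ be a simple cycle of the map or of its lift. If the region to the right of $C$ is a (bounded) open disc containing no exempt vertex or face, then $\flux(C)=1$.
\end{lemma}

\begin{proof}
Each vertex or face in the disc selects an edge in the disc or an edge of $C$. Each edge in the disc is selected by one of them or by a vertex of $C$. So $\flux(C)$ is the number of vertices and faces in the disc minus the number of edges in it. This is $1$ by Euler's relation.
\end{proof}

\section{Incarnations of grand-Schnyder structures}\label{sec:incarnations}

\subsection{Jump systems}
We begin with the differences between neighboring labels. One should think of $\de(a)$ as the jump along the right side of $a$, and of $\eps(a)$ as the jump across $a$ at its terminal vertex. We always write $\tau=\de+\eps$.

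\begin{definition}\label{def:jump}
Let $d\geq 0$. A \emph{$d$-jump system} on a map $G$ is a pair of functions $\de,\eps$ from the arcs to $\NN$ with the following properties.
\begin{itemize}
\item[(J0)] In the plane, $\de(a)=0$ if $f(a)=f_0$, and $\eps(a)=0$ if $v(a)=v_0$.
\item[(J1)] For each non-root vertex $v$, inner face $f$ and edge $e$, the sums
\[
\Sigma(v)=\sum_{v(a)=v}\eps(a),\qquad \Sigma(f)=\sum_{f(a)=f}\de(a),\qquad \Sigma(e)=\sum_{e(a)=e}\tau(a)
\]
are equal to $d$.
\item[(J2)] If $f=f(a)$ is inner, then $\de(a)\geq\ell(a)$ when $\ell(f)\leq d$, and $\de(a)\leq \ell(a)$ when $\ell(f)\geq d$.
\item[(J3)] If $f=f(a)$ is inner, then $\tau(a)\geq d-\ell(f)+\ell(a)$.
\end{itemize}
\end{definition}

\begin{remark}\label{rk:auto}
Suppose that $\Sigma(f)=d$. If $\ell(f)=d$, either half of (J2) forces $\de=\ell$ around $f$, and so implies the other half. In general, summing (J2) over the arcs of $f$ other than $a$ gives two facts.
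\begin{itemize}
\item If $\ell(f)\geq d$, then $\de(a)\geq d-\ell(f)+\ell(a)$, so (J3) follows from $\eps(a)\geq0$.
\item If $\ell(f)\leq d$, then $\de(a)\leq d-\ell(f)+\ell(a)$, so $\eps(a)\geq 0$ follows from (J3).
\end{itemize}
\end{remark}

The \emph{winding} of a simple cycle $C$ is
\[
\wind(C)=\sum_{a\in C}\de(a)-\sum_{b\in I(C)}\eps(b).
\]
If $C$ is a clockwise cycle of $\tG$, this is the sum of $\Sigma$ over the vertices and faces strictly inside $C$, minus the sum over the edges strictly inside. By Euler's relation,
\begin{equation}\label{eq:wind}
\wind(C)=d\quad\text{for every clockwise simple cycle $C$ of $\tG$.}
\end{equation}
A jump system is \emph{balanced} if every non-contractible simple cycle of $G$ has winding $0$. This condition is empty in the plane.

\subsection{Corner labelings}
\begin{definition}
Let $d\geq1$. A \emph{$d$-GS labeling} consists of a $d$-jump system and a function $L$ from the corners to $\ZZ/d\ZZ$ such that, for every arc $a$,
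\[
L(c(a))-L(c(a^-))\equiv\de(a),\qquad L(c((-a)^-))-L(c(a))\equiv\eps(a).
\]
\end{definition}

The jumps are part of the data only because the labels cannot tell a jump $0$ from a jump $d$.

\begin{lemma}\label{lem:labels}
For $d\geq 1$, a balanced $d$-jump system extends to a $d$-GS labeling. The labels are unique up to a global shift, and are computed in linear time.
\end{lemma}

\begin{proof}
The \emph{corner graph} has the corners as vertices. Each arc $a$ gives it an edge $c(a^-)\to c(a)$ of value $\de(a)$ and an edge $c(a)\to c((-a)^-)$ of value $\eps(a)$. It is a map on the same surface, whose faces correspond to the vertices, edges and faces of $G$. By (J0) and (J1), the values around each of these faces add up to $0$ or $d$. The signed sum along the closed walk that follows the right side of a simple cycle $C$ is $\wind(C)$, and such walks generate the homology of the surface. So every closed walk has signed sum $0$ modulo $d$, and the labels are found by a graph search.
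\end{proof}

\subsection{Woods}\label{sec:woods}
For an arc $a$, let $a^*$ be the dual arc from $f(a)$ to $f(-a)$. Given a $d$-GS labeling, we give $a^*$ the $\de(a)$ consecutive \emph{colors} starting at $L(c(a^-))$, and we give $-a$ the $\eps(a)$ consecutive colors starting at $L(c(a))$. Let $W_i$ and $W_i^*$ be the sets of arcs and of dual arcs of color $i$.

By (J1), each color occurs once on the arcs leaving a non-root vertex, once on the dual arcs leaving an inner face, and once on the four arcs of an edge and its dual. So each color defines a Temperley matching, in which $v_0$ and $f_0$ are exempt.

\begin{lemma}\label{lem:trees}
In the plane, $W_i$ is a spanning tree of $G$ directed toward $v_0$, and $W_i^*$ is a spanning tree of the dual map directed toward $f_0$.
\end{lemma}

\begin{proof}
A directed cycle of $W_i$ or $W_i^*$ would have flux $0$ in both directions, contrary to Lemma~\ref{lem:flux} applied to $G$ or to its dual.
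\end{proof}

\section{Main results}\label{sec:main}

Running times count arithmetic operations on integers of size $O(n+d)$ at unit cost. All implied constants are absolute.

\begin{thm}\label{thm:main}
Let $d\geq 1$, and let $G$ be a plane or toroidal map with $n$ edges and arbitrary face degrees. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is $d$-adapted;
\item[(ii)] $G$ has a $d$-jump system;
\item[(iii)] $G$ has a balanced $d$-GS labeling.
\end{itemize}
Moreover, there is an algorithm which, given $G$ and $d$, decides whether these conditions hold, and if so outputs a balanced $d$-GS labeling. It runs in time $O(n)$, uniformly in $d$.
\end{thm}

By Lemma~\ref{lem:trees}, in the plane the labeling encodes $d$ spanning trees and their $d$ dual trees. For the maps considered in~\cite{BFL} we obtain the following.

\begin{cor}\label{cor:BFL}
Given $d\geq3$ and a $d$-map $G$ with $n$ edges, one can decide in time $O(n)$, uniformly in $d$, whether $G$ is $d$-adapted. If it is, one can compute in the same time a $d$-GS labeling, wood, marked orientation and angular orientation in the sense of~\cite{BFL}.
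\end{cor}

Here a wood is output as the cyclic interval of colors of each arc, since listing $d$ spanning trees separately takes $d$ entries per vertex.

\begin{cor}\label{cor:IR}
Let $H$ be a $k$-edge-connected planar graph with $n$ edges, and let $r$ be a vertex. Then $H$ has $k$ edge-independent spanning trees rooted at $r$. They can be computed in time $O(n)$, uniformly in $k$.
\end{cor}

We derive the corollaries first, and prove the theorem in Sections~\ref{sec:existence} and~\ref{sec:time}.

\section{Connections to previously known structures}\label{sec:classical}

Let $C$ be a clockwise simple cycle of $\tG$ with an edge strictly inside. For $b\in I(C)$, let the \emph{run} $\rho(b)$ be the longest sequence $b^+,b^{++},\ldots$ made of arcs of $C$; it may be empty. Every $a\in C$ has $a^-\in C\cup I(C)$, and $C$ is not the contour of an inner face, so the runs partition $C$. In any $d$-jump system,
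\begin{equation}\label{eq:run}
\sum_{a\in\rho(b)}(\de(a)-\ell(a))\leq\eps(b).
\end{equation}
Indeed, let $f=f(b)$. If $\ell(f)\geq d$, the left side is at most $0$. Otherwise, by (J1) and (J2), it is at most $d-\ell(f)-(\de(b)-\ell(b))$, which is at most $\eps(b)$ by (J3).

\subsection{The structures of Bernardi, Fusy and Liang}
Let $G$ be a $d$-map with outer vertices $u_1,\ldots,u_d$ in clockwise order. In~\cite[Definition 3.1]{BFL} only the inner corners are labeled, and jumps are read in $\{0,\ldots,d-1\}$. In our notation the conditions are:
\begin{itemize}
\item[(L0)] the corners at $u_i$ are labeled $i$;
\item[(L1)] $\Sigma=d$ at inner vertices and inner faces;
\item[(L2)] $\de\geq 1$ along inner faces;
\item[(L3)] $\tau(a)>d-\deg f(a)$ for the arcs $a$ of inner edges.
\end{itemize}
Bijections from these labelings to woods, marked orientations and angular orientations are given in~\cite[Section 4]{BFL}. They compute each weight, number of marks, or interval of colors from a bounded number of nearby labels and face degrees.

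\begin{proof}[Proof of Corollary~\ref{cor:BFL}]
By Theorem~\ref{thm:main} and these bijections, it suffices to turn a $d$-jump system into a labeling satisfying (L0)--(L3) in time $O(n)$. This is trivial if $G$ has no inner edge. Otherwise let $C$ be the clockwise outer cycle. By~\eqref{eq:wind} we have $\wind(C)=d=\ell(C)$, so~\eqref{eq:run} is an equality for each $b\in I(C)$.

For each such $b$, replace $(\de(b),\eps(b))$ by $(\tau(b),0)$, and set $\de(a)=1$ on $\rho(b)$. This preserves $\tau$ on inner edges, and preserves $\Sigma$ at inner vertices and inner faces. As in Lemma~\ref{lem:labels}, the new values are the jumps of a labeling of the inner corners. They equal $0$ around the outer vertices and $1$ along $C$, so a suitable shift gives (L0). Each inner edge has $\de\geq1$ on both sides and total $d$, so no jump equals $d$. Conditions (L1)--(L3) follow.
\end{proof}

\subsection{Toroidal structures}
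Let $G$ be a toroidal map with faces of degree at most $d$. Its $d$-GS labelings are exactly the corner labelings satisfying (L1)--(L3) everywhere. Indeed, in a jump system no jump equals $d$, as above. Conversely, under (L1) and (L2) the sums $\Sigma(e)$ are positive multiples of $d$, and their average is $d$ by Euler's relation. So Theorem~\ref{thm:main} shows that the existence theorem of~\cite{BFL} holds on the torus with unchanged local rules. For $d$-angulations we have $\de=1$, and a balanced $\eps$ is a balanced $\frac{d}{d-2}$-orientation in the sense of~\cite{FL}.

\section{Dual structures and edge-independent trees}\label{sec:dual}

\begin{proof}[Proof of Corollary~\ref{cor:IR}]
We may assume that $H$ has at least two vertices. Embed $H$ in the sphere, and let $G$ be its dual, rooted so that $f_0=r$. Simple cycles of $G$ are dual to edge cuts of $H$. Hence $G$ is $k$-adapted and its faces have degree at least $k$. Take a $k$-GS labeling of $G$ and the spanning trees $W_1^*,\ldots,W_k^*$ of $H$. By (J2), each arc of $H$ has at most one color, so the trees have total size at most $2n$. Let $P_i(x)$ be the path from $x$ to $r$ in $W_i^*$. For $i\neq j$, the paths $P_i(x)$ and $P_j(x)$ share no arc. We must show that they do not use an edge in opposite directions.

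We first prove a local fact.
\begin{itemize}
\item[$(*)$] Suppose that an arc of $H$ of color $j$ ends at $z\neq r$, and that in the matching of color $i$ its edge is selected from the left of this arc. Then the arc of color $i$ leaving $z$ lies strictly to the left of the path formed by the given arc and the arc of color $j$ leaving $z$.
\end{itemize}
Write the arc as $a^*$ and let $b=-a$. Then $z=f(b)$, and the left side of $a^*$ is the terminal end of $b$. Consider the list $L(c(b)),L(c(b))+1,\ldots,L(c(b))+k-1$. Its first $\eps(b)$ entries include $i$, and the next $\de(a)$ entries include $j$. The same list gives the colors of the arcs $(b^+)^*,(b^{++})^*,\ldots,b^*$, which leave $z$ in clockwise order. So, turning clockwise around $z$ from the edge of arrival, we meet the arc of color $i$ strictly before the arc of color $j$. This is $(*)$.

Now suppose that $P_i(x)$ uses an arc $\alpha$ from $u$ to $w$, and that $P_j(x)$ uses $-\alpha$. Let $P$ be the part of $P_i(x)$ from $x$ to $u$, and let $P'$ be the part of $P_j(x)$ from $x$ to $w$. Then $w\notin P$ and $u\notin P'$. Choose $x$ so that $|P|+|P'|$ is least. Then $P$ and $P'$ meet only at $x$. So $P$, $\alpha$ and the reverse of $P'$ form a simple cycle $C$, which avoids $r$. Exchanging $i$ and $j$ reverses $C$, so we may assume that $r$ is on the left of $C$.

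By Lemma~\ref{lem:flux}, $\flux(C)=1$ for the matching of color $i$ on $H$. In this matching, $\alpha$ and the edges of $P$ are selected by vertices. If an edge of $P'$ is selected from the right of $C$, then by $(*)$ its terminal vertex along $P'$ selects a half-edge strictly to the right of $C$. Hence $\flux(C)\leq0$, a contradiction.
\end{proof}

\section{Proof of the existence of grand-Schnyder structures}\label{sec:existence}

From now on the edges have arbitrary positive integer lengths. Necessity is immediate. Summing~\eqref{eq:run} over $I(C)$ gives $\wind(C)\leq\ell(C)$, so by~\eqref{eq:wind} a map with a $d$-jump system is $d$-adapted.

For the converse, note that $\de=\eps=0$ is a balanced $0$-jump system. In view of Lemma~\ref{lem:labels}, the equivalence in Theorem~\ref{thm:main} follows by induction from the next statement.

\begin{prop}\label{prop:step}
Let $k\geq0$, and let $G$ be a $(k+1)$-adapted map with $m\geq1$ edges. From a balanced $k$-jump system on $G$ one can compute a balanced $(k+1)$-jump system in time $O(m)$.
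\end{prop}

We fix $G$, $k$ and the $k$-jump system for the rest of this section. We shall encode the system as a non-negative flow on an auxiliary map, and update this flow by means of a Temperley matching.

\subsection{The auxiliary map}
A face is \emph{small} if it is inner and has length at most $k$. All other faces, including $f_0$, are \emph{large}. An arc $a$ is small or large according to $f(a)$.

We define a directed map $D$, whose vertices, edges and faces are called \emph{nodes}, \emph{links} and \emph{diamonds}. The nodes are the vertices, edges and faces of $G$, the last two being drawn as midpoints and centers. Each arc $a$ gives two links:
\begin{itemize}
\item $p(a)$ goes from $v(a)$ to $e(a)$ along the terminal half of $a$;
\item $q(a)$ goes from $f(a)$ to $v(a)$ through $c(a)$ if $a$ is small, and from $e(a)$ to $f(a)$ on the right of $a$ if $a$ is large.
\end{itemize}
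There is one diamond for each arc $a$. It is bounded by two directed paths of length two that start at a common \emph{source}. For small $a$, the paths are $q(a)p(a)$ and $q(a^-)p(-a)$, with source $f(a)$. For large $a$, they are $p(a)q(a)$ and $p(-(a^+))q(a^+)$, with source $v(a)$ at the corner $c(a)$. In the plane, we exempt the node $f_0$ and the diamond at the root corner, whose source is $v_0$.

The \emph{index} of a node $x$ is
\[
\iota(x)=1-\#\{\text{links with tail }x\}+\#\{\text{diamonds with source }x\}.
\]
Explicitly, $\iota(f)=1$, $\iota(v)=1-\#\{a\text{ small}:v(a)=v\}$, and $\iota(e)=\#\{a\text{ small}:e(a)=e\}-1$.

Let $j\in\{k,k+1\}$. To any pair $(\de,\eps)$ of integer-valued functions we associate its \emph{slack at level $j$}, a function $s$ on the links:
\[
\begin{array}{lll}
s(q(a))=\de(a)-\ell(a),\quad & s(p(a))=\tau(a)-\ell(a)-j+\ell(f(a))\quad&\text{for small }a,\\[2pt]
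s(q(a))=\ell(a)-\de(a), & s(p(a))=\eps(a)&\text{for large }a.
\end{array}
\]
For each $j$ this is a bijection onto the integer-valued functions on the links. Let $\dv s(x)$ be the total slack leaving $x$ minus the total slack entering $x$. Substitution gives
\begin{equation}\label{eq:div}
\begin{aligned}
\dv s(f)&=\Sigma(f)-\ell(f),\\
\dv s(v)&=\Sigma(v)-\sum_{a\text{ small},\ v(a)=v}\big(j-\ell(f(a))\big),\\
\dv s(e)&=2\ell(e)-\Sigma(e)+\sum_{a\text{ small},\ e(a)=e}\big(j-\ell(f(a))\big).
\end{aligned}
\end{equation}
Thus raising both $j$ and $\Sigma(x)$ by one raises $\dv s(x)$ by $\iota(x)$.

From now on, $s$ is the slack at level $k$ of the given system. It is non-negative by Definition~\ref{def:jump}. A \emph{move} traverses a link forward, or traverses a link of positive slack backward. A Temperley matching of $D$ is \emph{admissible} if each node selects a link along which it can move.

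\subsection{The induction step}
\begin{lemma}\label{lem:increment}
An admissible matching yields a $(k+1)$-jump system in time $O(m)$. On the torus, the winding of each simple cycle $C$ of $G$ increases by $\flux(C)$, where $C$ is viewed as a cycle of $D$.
\end{lemma}

\begin{proof}
Define a flow $\phi$ on $D$ as follows. Each non-exempt node sends one unit to the tail of its selected link. This unit stays in place or travels backward along that link. Each non-exempt diamond sends one unit from its source to the tail of its selected side. This unit stays in place or travels forward along the first link of one of the two boundary paths. A link is traversed backward at most once, and only if its slack is positive. Hence $s'=s+\phi$ is non-negative.

Since every link is selected once, a node receives one unit for each link leaving it. So $\dv\phi(x)=\iota(x)$, except at $f_0$ and $v_0$, where $\dv\phi=\iota-1$. Let $(\de',\eps')$ be the pair whose slack at level $k+1$ is $s'$. By~\eqref{eq:div}, its sums $\Sigma'$ equal $k+1$, except at $f_0$ and $v_0$, where they equal $0$.

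For a small face, $s'\geq0$ is exactly (J2) and (J3) with $d=k+1$. The jumps of its arcs are then non-negative by Remark~\ref{rk:auto}. For a large arc $a$, we get $\eps'(a)\geq0$ and $\de'(a)\leq\ell(a)$. Large inner faces have length at least $k+1$, so they satisfy (J2) and (J3) by the same remark. Finally, for large $a$ the link $q(a)$ is never the first link of a boundary path. Thus $\phi(q(a))\leq0$, that is, $\de'(a)\geq\de(a)\geq0$. All jumps are therefore non-negative, and (J0) follows from $\Sigma'(f_0)=\Sigma'(v_0)=0$.

For the second statement, draw a closed curve $\Gamma$ just to the right of $C$. We compute in two ways the net amount $X$ of $\phi$ that crosses $\Gamma$ toward $C$. The curve crosses $q(a)$ for $a\in C$, $p(b)$ for $b\in I(C)$, and $q(b)$ for small $b\in I(C)$. So the net amount of a slack at level $j$ crossing $\Gamma$ toward $C$ is
\[
\wind(C)-\ell(C)+\sum_{b\in I(C)\text{ small}}\big(j-\ell(f(b))\big).
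\]
Hence $X=\wind'(C)-\wind(C)+\sigma$, where $\sigma$ is the number of small arcs in $I(C)$.

On the other hand, $X$ does not change if we deform the routes of the units. Route the unit of a node through the midpoint of its link. Route the unit of a diamond through its center and then through the midpoint of its selected side. There are three kinds of segments.
\begin{itemize}
\item Those from nodes and centers to midpoints contribute $\flux(C)$.
\item Those from midpoints to tails, one for each link, contribute $|I(C)|+\#\{a\in C\text{ large}\}$.
\item Those from sources to centers contribute $-\#\{a\in C\cup I(C)\text{ large}\}$. Indeed, the corners of $G$ on the right of $C$ are the $c(a)$ with $a\in C\cup I(C)$.
\end{itemize}
So $X=\flux(C)+\sigma$, as required.
\end{proof}

\subsection{Closed sets and the plane case}
A set $S$ of nodes of $D$, or of its lift $\tD$, is \emph{closed} if no move leaves it. In that case $S$, the links with tail in $S$ and the diamonds with source in $S$ form a subcomplex $D[S]$. For finite $S$ its Euler characteristic is $\chi(S)=\sum_{x\in S}\iota(x)$.

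We call $S$ \emph{saturated} if it contains every small face whose vertices all lie in $S$. Adding these faces to a closed set keeps it closed, and preserves finiteness and the connectedness of $D[S]$. Let $F_S$ be the set of faces that belong to $S$ or are incident to an edge in $S$, and put
\[
\lambda(S)=\sum_{a:\ f(a)\in F_S,\ e(a)\notin S}\ell(a).
\]

\begin{lemma}\label{lem:closed}
If $S$ is finite, closed and saturated, and $f_0\notin S$, then $\lambda(S)\leq k\chi(S)$.
\end{lemma}

\begin{proof}
Two forward moves lead from $v_0$ to $f_0$, so $v_0\notin S$, and $\Sigma=k$ on $S$. No link leaves $S$, and the links entering $S$ have slack $0$. Hence $\sum_{x\in S}\dv s(x)=0$.

For small $f$, let $t_f$ count the arcs $a$ with $f(a)=f$, $e(a)\in S$ and $v(a)\notin S$. For large $f$, let $t_f=0$. Since $v(a)\in S$ implies $e(a)\in S$, summing~\eqref{eq:div} over $S$ and grouping the terms by face gives
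\[
k\chi(S)=\sum_{f\in F_S}\Big((\mathbf 1_{f\in S}+t_f)\,\ell(f)-\sum_{f(a)=f,\ e(a)\in S}\ell(a)\Big).
\]
It remains to check that $t_f\geq1$ for $f\in F_S\setminus S$. Such a face has an edge in $S$, and it is small because $S$ is closed. If $t_f=0$, then along its contour $e(a)\in S$ implies $v(a)\in S$, which implies $e(a^+)\in S$. All vertices of $f$ would then lie in $S$, contradicting saturation.
\end{proof}

\begin{lemma}\label{lem:access}
In the plane, every non-empty closed set contains $f_0$. On the torus, every non-empty closed set of $\tD$ is infinite.
\end{lemma}

\begin{proof}
Otherwise, some node reaches by moves only a finite set which avoids $f_0$. Let $S$ be the saturation of this set. The complex $D[S]$ is connected and embeds in the plane, so $\chi(S)\leq1$. Lemma~\ref{lem:closed} gives $\lambda(S)\leq k$.

If $S$ contains no edge of $\tG$, then it contains no vertex and no small face. So it is a single large inner face $f$, and $\lambda(S)=\ell(f)>k$. If $S$ contains an edge, then Lemma~\ref{lem:boundary} applies to $F_S$, which avoids the large face $f_0$. An edge with exactly one side in $F_S$ is not in $S$, so again $\lambda(S)>k$. Both cases are contradictory.
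\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} in the plane]
By Lemma~\ref{lem:access}, every node can reach $f_0$ by moves. A backward search from $f_0$ gives a spanning tree of $D$ in which each node can move to its parent. The remaining links are dual to a spanning tree on the diamonds, which we root at the exempt diamond. Let each node and each diamond select the link toward its parent. This matching is admissible, and Lemma~\ref{lem:increment} applies.
\end{proof}

\subsection{The toroidal case}
\begin{lemma}\label{lem:cycle}
On the torus, one can find in time $O(m)$ a non-contractible simple cycle $\gamma$ of $D$ which is made of moves and can be reached by moves from every node.
\end{lemma}

\begin{proof}
Let $S_0$ be a minimal non-empty closed set of $D$, that is, a terminal strongly connected component for the moves. If all cycles of $D[S_0]$ were contractible, a component of its lift would be a finite closed set, contrary to Lemma~\ref{lem:access}. So $D[S_0]$ has a non-contractible cycle.

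The saturation $S$ of $S_0$ therefore has $\chi(S)\leq0$, and $\lambda(S)=0$ by Lemma~\ref{lem:closed}. So $S$ contains all edges of all faces in $F_S$. As the dual of $G$ is connected, $S_0$ contains every edge of $G$. Distinct minimal closed sets are disjoint, so $S_0$ is the only one, and every node can reach it.

Fix $r\in S_0$. Two searches give trees of paths of moves $A_x$ from $r$ to $x$ and $B_x$ from $x$ to $r$, for $x\in S_0$. Consider the closed walks $A_xB_x$, and the closed walks $A_x\xi B_y$ for the links $\xi$ from $x$ to $y$ in $D[S_0]$. Their differences include the walks $A_x\xi A_y^{-1}$, which generate the cycle space of $D[S_0]$. So one of them has non-zero homology class on the torus.

A tree--cotree decomposition~\cite{Ep} assigns to the links, in linear time, vectors of $\ZZ^2$ whose signed sum along a closed walk is its homology class. Prefix sums along the two trees then locate a walk of non-zero class. Split it into simple cycles, and take for $\gamma$ one of non-zero class.
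\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} on the torus]
Let each node of $\gamma$ select the next link of $\gamma$. Let every other node select the first link of a shortest sequence of moves to $\gamma$. The selected links form a spanning subgraph $U$ consisting of $\gamma$ with trees attached, and its complement in the torus is an open annulus. So the duals of the other links form a connected graph on the diamonds with a single cycle $\gamma^*$, parallel to $\gamma$. Direct this graph toward $\gamma^*$. Each of the two directions of $\gamma^*$ then completes an admissible matching.

By Lemma~\ref{lem:increment}, it suffices to find a direction for which all non-contractible simple cycles of $D$ have flux $0$. This is an instance of the height change formula of~\cite{DG}; we give a direct argument.

Clearly $\gamma$ has flux $0$ in both directions. Let $\xi$ be a link crossed by $\gamma^*$, and follow $U$ from both ends of $\xi$ until $\gamma$ is reached, at nodes $x$ and $y$. The resulting walk crosses $\gamma^*$ once, so it leaves $\gamma$ on one side and returns on the other, and it repeats no node unless $x=y$. Adding the directed path of $\gamma$ from $x$ to $y$ (empty if $x=y$) gives a non-contractible simple cycle $\gamma'$ which is not parallel to $\gamma$.

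Every node of $\gamma'$ except $y$ selects a link of $\gamma'$, and every link of $\gamma'$ except $\xi$ is selected by a node. Direct $\gamma^*$ so that $\xi$ is selected from the side of $\gamma'$ on which the link selected by $y$ starts. Then $\gamma'$ has flux $0$ in both directions. All of this takes time $O(m)$.

Now let $C$ be any non-contractible simple cycle of $D$. Each lift of $C$, $\gamma$ or $\gamma'$ is a periodic simple path within bounded distance of a line. If the three directions are distinct, fix a triangle with one side in each direction. Otherwise, fix a parallelogram with sides in the directions of $\gamma$ and $\gamma'$. In both cases, assign one side to $C$ and each other side to $\gamma$ or $\gamma'$, according to its direction. We do this so that the clockwise traversal follows the direction of $C$ on its side.

Dilate the polygon by a large factor $N$, and replace each side by a lift of its cycle at bounded distance. Consecutive lifts meet, and they meet only within bounded distance of the corresponding corner. Switching from each lift to the next at their first meeting gives a clockwise simple cycle of $\tD$. It follows the lift of $C$ for $\kappa N+O(1)$ periods, for some constant $\kappa>0$. Flux is a sum of bounded local terms, so Lemma~\ref{lem:flux} gives
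\[
1=\kappa N\flux(C)+O(1)\qquad(N\to\infty).
\]
Hence $\flux(C)=0$.
\end{proof}

\section{Proof of the time bound}\label{sec:time}

Iterating Proposition~\ref{prop:step} takes time $O(dm)$. To remove the factor $d$, we first shrink the map with the following \emph{reductions}.
\begin{itemize}
\item[(R1)] Delete a non-root vertex of degree $1$ and its edge.
\item[(R2)] Delete a loop that is the contour of an inner face.
\item[(R3)] Merge the two edges at a non-root vertex of degree $2$, adding their lengths.
\item[(R4)] In an inner face with two sides, delete a longest one of its two edges.
\end{itemize}
In (R3) and (R4) the two edges are distinct: otherwise the map would be a plane map with one edge, and the vertex or face concerned would be $v_0$ or $f_0$. Each reduction gives a map on the same surface, and does not increase the total length. It also preserves $d$-adaptedness, since a cycle with an edge strictly inside comes from such a cycle of the same length. A map is \emph{reduced} if no reduction applies.

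\begin{lemma}\label{lem:size}
If a reduced map with $m\geq1$ edges and total length at most $n$ is $k$-adapted, then $km\leq36n$.
\end{lemma}

\begin{proof}
Call an inner face \emph{short} if its length is at most $k/2$, and let $B$ be the number of other inner faces. Then $Bk/2\leq2n$. By Lemma~\ref{lem:boundary}, no edge has short faces on both sides. So at most $\lfloor r/2\rfloor$ corners of a vertex of degree $r$ lie in short faces, while each short face has at least three corners.

Let $\eta=1$ in the plane and $\eta=0$ on the torus. By Euler's relation there are $\eta+\sum_v(\deg(v)/2-1)$ inner faces. Hence
\[
B\geq\eta+\sum_v\Big(\frac{\deg v}{2}-1-\frac13\Big\lfloor\frac{\deg v}{2}\Big\rfloor\Big).
\]
The summand is at least $\deg(v)/18$ when $\deg v\geq3$. Only $v_0$ can have smaller degree, and its summand is at least $\deg(v_0)/18-1$. So $B\geq m/9$, and the bound follows.
\end{proof}

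\begin{lemma}\label{lem:undo}
Let $G$ be $d$-adapted, and let $G'$ be obtained from it by one reduction. A balanced $d$-jump system $(\de',\eps')$ on $G'$ can be turned into one on $G$ in constant time.
\end{lemma}

\begin{proof}
Arcs not mentioned below keep their values. In (R1), let $f$ be the face of $G$ containing the deleted edge. In (R2) and (R4), let $f$ be the face on the other side of the deleted edge. The reduction does not increase the length of $f$. By Lemma~\ref{lem:boundary}, $f$ is either outer, or of length at least $d$ in both maps. In the latter case, by Remark~\ref{rk:auto}, conditions (J2) and (J3) on $f$ amount to $\de\leq\ell$ in both maps.

\smallskip
\noindent\emph{(R1) and (R2).} In (R1), set $\eps=d$ on the arc entering the deleted vertex. In (R2), set $\de=d$ on the arc bounding the deleted face. The other three jumps on the edge are $0$. All conditions hold.

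\smallskip
\noindent\emph{(R3).} Let $a$ and $b=-a$ be the arcs of the merged edge. In $G$, the arc $a$ becomes the path $a_1a_2$, and $b$ becomes $b_1b_2$, where $b_1=-a_2$ and $b_2=-a_1$. Set
\begin{gather*}
\de(a_1)=\min(\de'(a),\ell(a_1)),\qquad \de(a_2)=\de'(a)-\de(a_1),\\
\tau(a_1)=\tau'(a)+\de(b_1),\qquad \eps(a_2)=\eps'(a),
\end{gather*}
and likewise with $a$ and $b$ exchanged. The jumps are non-negative, and (J0) and (J2) are clear. Condition (J1) holds because
\[
\tau(a_1)+\tau(b_2)=\tau(b_1)+\tau(a_2)=\eps(a_1)+\eps(b_1)=\tau'(a)+\tau'(b)=d.
\]
If $f(a)$ is inner of length at most $d$, then $\tau(a_1)\geq\tau'(a)$ and $\tau(a_2)=\tau'(a)-\ell(a_1)$, which gives (J3). The same holds for $b$.

\smallskip
\noindent\emph{(R4).} Let $g$ be the face with two sides, and let $a,b$ be its arcs, where $\ell(a)\leq\ell(b)$ and $e(b)$ is deleted. So $f=f(-b)$. Set
\[
\begin{array}{ll}
\de(-b)=\de'(a),&\de(-a)=\de'(-a),\\[2pt]
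\tau(-b)=\min(\tau'(a),\ell(a)),\qquad&\tau(-a)=\min(\tau'(-a),\ell(b)),\\[2pt]
\eps(a)=\tau'(a)-\tau(-b),&\eps(b)=\tau'(-a)-\tau(-a),\\[2pt]
\de(a)=\eps(b)+\tau(-b),&\de(b)=\eps(a)+\tau(-a).
\end{array}
\]
Then
\begin{equation}\label{eq:split}
\eps(a)+\eps(-b)=\eps'(a),\qquad \eps(b)+\eps(-a)=\eps'(-a),
\end{equation}
and the sums $\Sigma$ at $g$, $e(a)$ and $e(b)$ all equal $\tau'(a)+\tau'(-a)=d$. This gives (J1). Also $\eps(-b)\geq0$, because $\de'(a)\leq\ell(a)$.

Next, let $h=f(-a)$. If $h$ is outer or $\ell(h)\geq d$, then the same holds in $G'$. So $\de'(-a)\leq\ell(a)\leq\ell(b)$, and $\eps(-a)\geq0$. Otherwise $h\neq f$, and
\[
\de'(-a)\leq d-\ell(h)+\ell(a)\leq\min(\tau'(-a),\ell(b))
\]
by Remark~\ref{rk:auto}, condition (J3) in $G'$, and Lemma~\ref{lem:boundary} applied to $a$ in $G$. This gives $\eps(-a)\geq0$ and (J3) for $-a$. All jumps are now known to be non-negative, and (J0) follows.

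It remains to check $g$. Condition (J3) there reads $\tau(-a)\leq\ell(b)$ and $\tau(-b)\leq\ell(a)$, which holds. With $t=\tau'(a)$ and $\beta=d-\ell(b)$, we have
\[
\de(a)=\beta+\min(t,\ell(a))-\min(t,\beta).
\]
So $\de(a)$ lies weakly between $\ell(a)$ and $d-\ell(b)$. Since $\de(b)=d-\de(a)$, this is (J2), whether $\ell(g)\leq d$ or $\ell(g)\geq d$.

\smallskip
\noindent\emph{Balance.} Each non-contractible simple cycle of $G$ gives one of $G'$, where in (R4) we replace $\pm b$ by $\mp a$. The two cycles have the same winding. This is immediate for (R1)--(R3). For (R4) it follows from~\eqref{eq:split} and the identities
\[
\de(a)-\eps(b)-\eps(-b)=\de(-b)=\de'(a),\qquad \de(b)-\eps(a)-\eps(-a)=\de(-a)=\de'(-a).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The algorithm has three stages.
\begin{enumerate}
\item Apply reductions until a reduced map $G'$ is obtained. Let $m$ be its number of edges.
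\item If $m=0$, take the empty jump system. Otherwise, start from the zero system and run the procedure of Proposition~\ref{prop:step} on $G'$ for $k=0,\ldots,d-1$. Reject as soon as a run fails or its output violates (J0)--(J3).
\item Undo the reductions with the formulas of Lemma~\ref{lem:undo}. Reject if the result violates (J0)--(J3). Otherwise compute the labels by Lemma~\ref{lem:labels}.
\end{enumerate}
If $G$ is $d$-adapted, so are all the intermediate maps, and the output is a balanced $d$-GS labeling. If it is not, then $G$ has no $d$-jump system, so the algorithm rejects.

Each reduction removes one edge, takes constant time, and creates a bounded number of new places where a reduction applies. So stages (1) and (3) take time $O(n)$. If stage (2) makes $K$ successful runs, then $G'$ has a $K$-jump system, and so is $K$-adapted. Lemma~\ref{lem:size} gives $Km\leq36n$. Hence this stage takes time $O((K+1)m)=O(n)$.
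\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Without a root, summing (J1) over the map forces the Euler characteristic to vanish. An analogue of Theorem~\ref{thm:main} in higher genus would therefore need exceptional vertices, edges or faces, and we do not know a natural way to choose them.

On $d$-maps, Corollary~\ref{cor:BFL} produces woods with all the crossing properties of~\cite{BFL}. When some faces have degree larger than $d$, we do not claim these properties for the trees $W_i$. It would be useful to have a definition of the structure in that case which refers to the trees alone. We have also not treated the bipartite and quasi-Schnyder variants of~\cite{BFL}.

Finally, balanced orientations are the starting point of the bijections in~\cite{BL,FL}. One may ask whether the structures built here lead to a bijective enumeration of $d$-adapted toroidal maps with prescribed face degrees.

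\end{document}
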